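\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\X}{\mathcal X}
\newcommand{\mS}{\mathcal S}
\newcommand{\mK}{\mathcal K}
\newcommand{\mN}{\mathcal N}
\newcommand{\mM}{\mathcal M}
\newcommand{\mE}{\mathcal E}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[2]{\par\medskip\noindent\underline{Step #1:} #2\par\medskip}

\begin{document}

\title[Traveling waves and the peakon]{Stability of traveling solitary waves and of the peakon under intensity-dependent dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide the stability of every smooth solitary wave, standing or traveling, of the one-dimensional cubic nonlinear Schr\"odinger equation with intensity-dependent dispersion. For each speed there is exactly one critical frequency. Below it the wave is orbitally stable, and at or above it the wave is orbitally unstable. Distinct stable waves never have the same mass and momentum, so smooth waves are not bistable. A second stable state nevertheless exists: the limiting peakon is stable under perturbations that carry excess mass, and above a critical mass it is the limit of all energy-minimizing sequences. The stability estimates hold for as long as the solution exists. In dimensions two and higher, the energy has no nonzero local minimizer at fixed mass, and every positive standing wave of positive frequency is spectrally unstable.
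\end{abstract}

\maketitle

\section{Introduction}

In some optical media the strength of dispersion varies with the intensity of the wave \cite{Lin}. A basic model that combines this effect with the Kerr nonlinearity is the nonlinear Schr\"odinger equation with intensity-dependent dispersion (NLS-IDD),
\begin{equation}\label{nls}
i\partial_t\psi+(1-|\psi|^2)\partial_x^2\psi+\gamma|\psi|^2\psi=0,\qquad \gamma>0 .
\end{equation}
After rescaling $t$ and $x$, we take $\gamma=1$ throughout.

Equation \eqref{nls} is a continuum limit of the Salerno lattice with competing nonlinearities. In that setting, G\'omez-Garde\~nes, Malomed, Flor\'ia, and Bishop \cite{GMFB} found a finite band of standing solitons $e^{i\om t}\vp_\om(x)$, $0<\om<1$. The band ends at the peakon $e^{it-|x|}$, whose mass is $\pi^2/6$. Singular solitons for $\gamma=0$ were analyzed in \cite{PRK,RKP}, and black solitons of related quasilinear models in \cite{LeQ,PP}.

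Kevrekidis, Pelinovsky, and Ross \cite[Theorem 2]{KPR} proved that $\vp_\om$ is a nondegenerate local minimizer of energy at fixed mass exactly when the mass increases with $\om$. They evaluated this condition numerically and reported two stable intervals, approximately $(0,0.592)$ and $(0.843,1)$. In a study of periodic waves, Natali, Pelinovsky, and Wang \cite{NPW} recomputed the mass and attributed the second interval to discretization error. Their conclusion is also numerical, and their data stop short of $\om=1$. Neither work determines the stability of traveling waves or of the peakon, and higher dimensions are posed as an open direction in \cite{KPR}. We treat these questions analytically.

On the set $\X=\{\psi\in H^1(\R):\|\psi\|_{L^\infty}<1\}$ we use the mass and energy
\[
Q(\psi)=-\int_\R\log(1-|\psi|^2)\,dx,\qquad
H(\psi)=\int_\R\big(|\partial_x\psi|^2+|\psi|^2\big)dx-Q(\psi),
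\]
and the momentum
\[
P(\psi)=-\int_\R\frac{\log(1-|\psi|^2)}{|\psi|^2}\,\operatorname{Im}(\bar\psi\,\partial_x\psi)\,dx .
\]
Unlike the renormalized momentum in \cite{KPR}, $P$ is smooth on all of $\X$. By a \emph{solution} we mean a function $\psi\in C([0,T),H^2)\cap C^1([0,T),L^2)$ with values in $\X$ that satisfies \eqref{nls}. Solutions conserve $H$, $Q$, and $P$. For the local Cauchy theory we refer to \cite{KPV,MMT}; it is not used in the proofs. The distance to the orbit of a profile $\phi$ is
\[
\dist(\psi,\phi)=\inf_{\alpha,\xi\in\R}\|\psi-e^{i\alpha}\phi(\cdot-\xi)\|_{H^1},
\]
and we call $\|\psi\|_{L^\infty}$ the amplitude of $\psi$.

Solitary waves have the form $\psi=e^{i\om t}\phi(x-ct)$, where
\begin{equation}\label{ode}
(1-|\phi|^2)\phi''+|\phi|^2\phi=\om\phi+ic\phi' .
\end{equation}
Equation \eqref{nls} has neither Galilean nor scaling invariance, so both parameters are essential. Waves of small speed were obtained in \cite{KPR}. The whole family is as follows.

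\begin{theorem}\label{th-exist}
Equation \eqref{ode} has a nonzero solution in $\X$ if and only if $(\om,c)$ belongs to
\[
\Omega=\{c\ne0,\ \om>c^2/4\}\cup\{c=0,\ 0<\om<1\}.
\]
This solution $\phi_{\om,c}\in H^\infty(\R)$ is unique up to translation and phase rotation, and can be chosen smooth in $(\om,c)$. At fixed $c$, its amplitude increases with $\om$ from $0$ to $1$.
\end{theorem}

We write $\vp_\om=\phi_{\om,0}$. Our main theorem decides stability at every point of $\Omega$.

\begin{theorem}\label{th-main}
There is a smooth even function $\om_*$ on $\R$, with graph in $\Omega$, such that $\phi=\phi_{\om,c}$ has the following properties.
\begin{enumerate}
\item[(a)] If $\om<\om_*(c)$, then $\phi$ is a local minimizer of $H$ at fixed $Q$ and $P$, nondegenerate up to the two symmetries. There are $\delta,C>0$ such that every solution with $\dist(\psi(0),\phi)<\delta$ satisfies
\[
\dist(\psi(t),\phi)\le C\dist(\psi(0),\phi)\quad\text{for as long as it exists.}
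\]
\item[(b)] If $\om\ge\om_*(c)$, then $\phi$ is not a local minimizer of $H$ at fixed $Q$ and $P$, and it is orbitally unstable. That is, there are $\varepsilon>0$ and data in $H^\infty\cap\X$, arbitrarily close to $\phi$ in $H^1$, for which no solution exists and satisfies $\dist(\psi(t),\phi)<\varepsilon$ for all $t\ge0$.
\item[(c)] If $\om>\om_*(c)$, the linearization at the wave has a positive eigenvalue.
\end{enumerate}
The squared amplitude of the critical wave decreases strictly in $|c|$ and lies in $(\frac12,1-e^{-4})$. For $c=0$, the derivative $\partial_\om Q(\vp_\om)$ has the sign of $\om_*(0)-\om$, and $\om_*(0)<0.76$.
\end{theorem}

\begin{remark}
Every wave in the second stable interval reported in \cite{KPR} is therefore unstable. The case $c=0$ proves the numerical observation of \cite{NPW}.
\end{remark}

The next theorem extends the local minimality in (a) to perturbations of finite size.

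\begin{theorem}\label{th-global}
Let $\phi=\phi_{\om,c}$ with $\om<\om_*(c)$. If $c=0$ and $Q(\phi)\le\pi^2/6$, no other wave of the family has the same mass and momentum. Otherwise exactly one other wave $\phi^+$ does, and it is unstable and has larger amplitude. In that case, every $\psi\in\X$ with this mass and momentum satisfies
\begin{align*}
H(\psi)&\ge H(\phi) &&\text{if } \|\psi\|_{L^\infty}\le\|\phi^+\|_{L^\infty},\\
H(\psi)&\ge H(\phi^+)>H(\phi) &&\text{if } \|\psi\|_{L^\infty}=\|\phi^+\|_{L^\infty},
\end{align*}
with equality only on the orbit of $\phi$ and of $\phi^+$, respectively.
\end{theorem}

Thus a solution with these invariants and with energy below $H(\phi^+)$ never crosses the amplitude of $\phi^+$. For standing waves we also identify the state on the far side of this barrier. Let $Q_*=Q(\vp_{\om_*(0)})$ be their largest mass.

\begin{theorem}\label{th-peakon}
\begin{enumerate}
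\item[(a)] For every $m>\pi^2/6$ and $\varepsilon>0$ there is $\delta>0$ such that every solution with $Q(\psi(0))\ge m$ and $\dist(\psi(0),e^{-|x|})<\delta$ satisfies $\dist(\psi(t),e^{-|x|})<\varepsilon$ for as long as it exists. Smooth data of this kind exist for all $m$ and $\delta$.
\item[(b)] There is $m_0\in(2,Q_*)$ with the following property. For $0<m\le m_0$, the stable standing wave of mass $m$ is, up to symmetries, the unique global minimizer of $H$ on $\{\psi\in\X:Q(\psi)=m\}$. For $m>m_0$, the infimum is $2-m$, it is not attained, and $\dist(\psi_n,e^{-|x|})\to0$ along every minimizing sequence.
\end{enumerate}
\end{theorem}

\begin{remark}
If $\psi_n\to e^{-|x|}$ in $H^1$ with $Q(\psi_n)=m$, the mass densities converge in $L^1$ outside every neighborhood of $0$. The excess $m-\pi^2/6$ therefore concentrates at the crest. For $\pi^2/6<m<Q_*$ the model thus has two stable states: a smooth wave, and a peakon carrying a point mass. This agrees with the numerically observed stability of lattice peakons, whose central site has infinite mass \cite{GMFB}.
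\end{remark}

Finally, we replace $\partial_x^2$ in \eqref{nls} by the Laplacian on $\R^N$. We define $H$ and $Q$ as before on $\X_N=\{\psi\in H^1\cap C_0(\R^N):\|\psi\|_{L^\infty}<1\}$, with the norm of $H^1\cap L^\infty$.

\begin{theorem}\label{th-dim}
Let $N\ge2$. No nonzero element of $\X_N$ is a local minimizer of $H$ at fixed $Q$. If $e^{i\om t}\vp$ is a standing wave with $\om>0$ and $0<\vp\in\X_N$, then its linearization has a positive eigenvalue.
\end{theorem}

The proof of Theorem \ref{th-main} uses the framework of Grillakis, Shatah, and Strauss \cite{GSS}. The new ingredients are a choice of parameters that diagonalizes the Hessian of the action, and a log-concavity property that determines its signature. The way we use log-concavity is in the spirit of Ibragimov's theorem on unimodal convolutions \cite{Ibr}. Instability of critical waves goes back to \cite{CP}, and we adapt the Lyapunov method of \cite{Fuk,Maeda,Ohta}. Theorems \ref{th-global} and \ref{th-peakon} use a Bogomolny-type bound \cite{Bog}, and Theorem \ref{th-peakon} also uses an identity of Constantin and Strauss \cite{CS}.

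Section \ref{sec-2} constructs the waves and computes their invariants. Section \ref{sec-3} proves Theorem \ref{th-main}, Section \ref{sec-4} proves Theorems \ref{th-global} and \ref{th-peakon}, and Section \ref{sec-5} proves Theorem \ref{th-dim}. Section \ref{sec-6} lists the questions that we leave aside.

\section{Existence of traveling solitons with smooth profiles}\label{sec-2}

For $r\in[0,1)$, set
\[
\rho=-\log(1-r^2),\qquad h=\frac{r^2}{\rho}=\int_0^1e^{-\rho\tau}d\tau,\qquad \sigma=1-h .
\]
The variables $r^2\in[0,1)$, $\rho\in[0,\infty)$, and $\sigma\in[0,1)$ are smooth increasing functions of one another, and $\sigma$ is concave in $\rho$.

Let $\phi\in\X$ be a nonzero solution of \eqref{ode}. The equation gives $\phi\in H^\infty$. Divide it by $1-|\phi|^2$. The imaginary part of its product with $\bar\phi$ and the real part of its product with $\bar\phi'$ integrate to
\[
\operatorname{Im}(\bar\phi\phi')=\tfrac c2\rho,\qquad |\phi'|^2=r^2+(\om-1)\rho,\qquad r=|\phi| .
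\]
A zero of $\phi$ would be a double zero, so $\phi$ never vanishes. With $\phi=re^{i\theta}$ we obtain
\begin{equation}\label{polar}
\theta'=\frac{c}{2h},\qquad (r')^2=U(r):=\rho\Big(\om-\sigma-\frac{c^2}{4(1-\sigma)}\Big).
\end{equation}
Given the first relation, \eqref{ode} is equivalent to $r''=\frac12U'(r)$.

Let $A=\max r$, and let $s\in(0,1)$ be the value of $\sigma$ at $r=A$. Then $U(A)=0$, that is,
\begin{equation}\label{amp}
\om=s+\frac{c^2}{4(1-s)} .
\end{equation}
The right side increases in $s$, and \eqref{amp} is solvable exactly when $(\om,c)\in\Omega$.

Conversely, let $(\om,c)\in\Omega$. Then $U>0$ on $(0,A)$, $U'(A)<0$, and $U=(\om-c^2/4)r^2+O(r^4)$. The phase plane of $r''=\frac12U'(r)$ therefore has exactly one positive orbit homoclinic to the saddle at the origin. Along it,
\begin{equation}\label{decay}
r'/r\to\mp\sqrt{\om-c^2/4}\quad\text{as }x\to\pm\infty .
\end{equation}
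We take $r$ even and $\theta$ odd, so that $\phi(-x)=\bar\phi(x)$. By the stable manifold theorem with parameters, $r$ and its derivatives in $(x,\om,c)$ decay exponentially, locally uniformly in $\Omega$. The derivatives of $\theta$ grow at most linearly. This proves Theorem \ref{th-exist}.

We now parametrize $\Omega$ diffeomorphically by $(s,p)\in(0,1)\times\R$, where
\begin{equation}\label{sp}
\om=s+p^2,\qquad c=2p\sqrt{1-s}.
\end{equation}
The amplitude depends only on $s$. Regard $g=\rho^2/(e^\rho-1-\rho)$ as a function of $\sigma$. Since $d\sigma/d\rho=e^{-\rho}/g$, we have
\[
2\sqrt\rho\,dr=\frac{g\,d\sigma}{\sqrt{1-\sigma}},\qquad
U=\rho\,\frac{(s-\sigma)(1+p^2-\sigma)}{1-\sigma}.
\]
The mass $\int\rho\,dx$ and momentum $\int\rho\theta'dx$ of the wave become
\begin{align}
Q(s,p)&=\int_0^s\frac{g\,d\sigma}{\sqrt{(s-\sigma)(1+p^2-\sigma)}},\label{Q}\\
P(s,p)&=p\sqrt{1-s}\int_0^s\frac{g\,d\sigma}{(1-\sigma)\sqrt{(s-\sigma)(1+p^2-\sigma)}}.\label{P}
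\end{align}
In particular,
\begin{equation}\label{K}
pQ-\sqrt{1-s}\,P=pK,\qquad K(s,p):=\int_0^s\frac{g\sqrt{s-\sigma}\,d\sigma}{(1-\sigma)\sqrt{1+p^2-\sigma}} .
\end{equation}
Differentiate \eqref{Q} and \eqref{P} in $p$. Differentiate \eqref{K} in $s$, using $pK_s=P/(2\sqrt{1-s})$. This gives
\begin{equation}\label{der}
Q_p=-pI,\qquad P_p=\sqrt{1-s}\,I,\qquad P_s=\frac{p}{\sqrt{1-s}}\,Q_s,
\end{equation}
where
\[
I=\int_0^s\frac{g\,d\sigma}{(s-\sigma)^{1/2}(1+p^2-\sigma)^{3/2}}>0 .
\]

\section{Stability of traveling solitons with smooth profiles}\label{sec-3}

In this section all spaces are regarded as real vector spaces. We write $\langle f_1,f_2\rangle=\operatorname{Re}\int f_1\bar f_2\,dx$, use $\perp$ for this product, and write $\|\cdot\|$ for the $H^1$ norm. The proof of Theorem \ref{th-main} takes eight steps.

\step{1}{The equation is a canonical Hamiltonian system, and the wave is a critical point of $\Lambda=H+\om Q-cP$.}

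We use the change of variable familiar from the Ablowitz--Ladik and Salerno lattices: $w=\psi/\sqrt h$, so that $|w|^2=\rho$. The map $w\mapsto\psi$ is a smooth diffeomorphism of $\C$ onto the unit disc, with Jacobian $1-|\psi|^2$. It induces a smooth diffeomorphism of $H^1$ onto $\X$ that preserves higher regularity and commutes with the symmetries. Small orbital distances in the two variables are therefore comparable.

In the variable $\psi$, equation \eqref{nls} reads $\partial_t\psi=-\frac i2(1-|\psi|^2)H'(\psi)$, where the prime on a functional denotes its gradient. Any real $2\times2$ matrix $B$ satisfies $BJB^T=(\det B)J$, where $J$ represents multiplication by $i$. Applying this to the Jacobian matrix of $w\mapsto\psi$, we obtain
\begin{equation}\label{ham}
\partial_tw=-\tfrac i2H'(w),\qquad Q=\langle w,w\rangle,\qquad P=\langle-i\partial_xw,w\rangle .
\end{equation}
The functional $H$ is smooth on $H^1$ and invariant under translation and phase rotation. Hence solutions conserve $H$, $Q$, and $P$. The profile $W$ corresponding to $\phi$ satisfies $\Lambda'(W)=0$.

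For any $\psi\in\X$, let $r=|\psi|$ and $j=\operatorname{Im}(\bar\psi\partial_x\psi)$. Completing a square gives
\begin{equation}\label{square}
\Lambda(\psi)=\int_{\{r>0\}}\Big[(\partial_xr)^2+U(r)+\Big(\frac jr-\frac{cr}{2h}\Big)^2\Big]dx .
\end{equation}
The value of $\Lambda$ at the wave is thus
\begin{equation}\label{d}
d=4\int_0^A\sqrt{U(r)}\,dr,\qquad\text{and}\qquad \partial_\om d=Q,\quad\partial_cd=-P .
\end{equation}

\step{2}{The Hessian $\mS=\Lambda''(W)$ has Morse index one and kernel $\mK=\operatorname{span}\{iW,W'\}$.}

The Hessians in $w$ and $\psi$ are related by a multiplication operator that is invertible on both $L^2$ and $H^1$. We may therefore expand \eqref{square} at $\psi=\phi+e^{i\theta}(u+iv)$. For compactly supported real $u,v$, and then by density for all $u,v\in H^1$, the quadratic part is
\[
\int_\R\Big[(u')^2+\tfrac12U''(r)u^2+(\mathcal Dv-\beta u)^2\Big]dx,\qquad
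\mathcal D=\partial_x-\frac{r'}r,\quad \beta=\frac{cr}2\frac{d}{dr}\frac1h .
\]
The function $\beta$ is bounded. By \eqref{decay}, $\mathcal D:H^1\to L^2$ has the bounded right inverse $f\mapsto r\int_0^xf/r$. Its kernel is spanned by $r$. So $(u,v)\mapsto(u,\mathcal Dv-\beta u)$ maps onto $H^1\times L^2$ with a one-dimensional kernel.

The operator $-\partial_x^2+\frac12U''(r)$ has essential spectrum $[\om-c^2/4,\infty)$ and annihilates $r'$, which has one zero. By Sturm's theorem, it has one negative eigenvalue and a simple zero eigenvalue. Hence $\mS$ has index one and a two-dimensional kernel, which is $\mK$ by symmetry.

The same formula shows that the form $\langle\mS\cdot,\cdot\rangle$ becomes coercive on $H^1$ after adding an $L^2$-continuous form of finite rank. Consequently it is coercive on every closed subspace on which it is positive definite.

\step{3}{On the tangent plane of the family, the Hessian is diagonal in $(s,p)$.}

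Let $\dot W=\dot s\,W_s+\dot p\,W_p$. Differentiating $\Lambda'(W)=0$ gives
\begin{equation}\label{SW}
\mS\dot W=-\dot\om\,Q'(W)+\dot c\,P'(W),
\end{equation}
where $\dot\om=\dot s+2p\dot p$ and $\dot c=-p\dot s/\sqrt{1-s}+2\sqrt{1-s}\,\dot p$. When we pair this with $\dot W$ and insert \eqref{der}, the mixed terms cancel:
\begin{equation}\label{diag}
\langle\mS\dot W,\dot W\rangle=-\dot\om\dot Q+\dot c\dot P
=(1-s+p^2)\Big(2I\,\dot p^{\,2}-\frac{Q_s}{1-s}\,\dot s^2\Big).
\end{equation}

\step{4}{There is a function $\om_*$ such that $Q_s$ has the sign of $\om_*(c)-\om$. Moreover, $Q_{ss}<0$ wherever $Q_s=0$.}

Let $F=g/\sqrt{1-\sigma}$. Then
\[
\frac1F=\Big(\int_0^1(1-\tau)e^{\rho\tau}d\tau\Big)\Big(\int_0^1e^{-\rho\tau}d\tau\Big)^{1/2}.
\]
Both integrals are log-convex in $\rho$ by H\"older's inequality. So $-\log F$ is convex in $\rho$, and its slope at $\rho=0$ is $\frac13-\frac14>0$. In particular $F$ is decreasing. Since $\sigma$ is concave in $\rho$, the ratio $\sigma/\sigma_\rho$ has positive derivative. The same is then true of the product
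\[
-\frac{\sigma F'(\sigma)}{F(\sigma)}=\frac{\sigma}{\sigma_\rho}\,\partial_\rho(-\log F).
\]
Define $\Phi(\sigma)=\sqrt\sigma\,g/\sqrt{1+p^2-\sigma}$. It follows that
\begin{equation}\label{q}
q(\sigma):=\frac{\sigma\Phi'}{\Phi}=\frac12+\frac{\sigma F'}{F}-\frac{p^2\sigma}{2(1-\sigma)(1+p^2-\sigma)}
\quad\text{satisfies}\quad q'<0 .
\end{equation}

Formula \eqref{Q} says that
\begin{equation}\label{QPhi}
Q=\int_0^1\frac{\Phi(s\tau)\,d\tau}{\sqrt{\tau(1-\tau)}},\qquad\text{so}\qquad
sQ_s=\int_0^1\sqrt{\frac{\tau}{1-\tau}}\;\partial_\tau\big[\Phi(s\tau)-\Phi(s)\big]d\tau .
\end{equation}
We integrate by parts. The boundary terms vanish, and
\begin{equation}\label{D}
D(s,p):=\frac{2sQ_s}{\Phi(s)}=\int_0^1\Big(1-\frac{\Phi(s\tau)}{\Phi(s)}\Big)\frac{d\tau}{\tau^{1/2}(1-\tau)^{3/2}} .
\end{equation}
By \eqref{q}, $\partial_s\log[\Phi(s\tau)/\Phi(s)]=[q(s\tau)-q(s)]/s>0$. The ratio depends on $p$ only through the factor $[(1+p^2-s)/(1+p^2-s\tau)]^{1/2}$, which increases in $p^2$. Therefore
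\begin{equation}\label{mono}
\partial_sD<0,\qquad \partial D/\partial(p^2)<0 .
\end{equation}
In particular, $Q_{ss}<0$ wherever $Q_s=0$.

It remains to locate a sign change. First let $s$ correspond to $\rho=L:=\log2$, that is, $A^2=\frac12$. Since $\frac23<L<0.7$,
\[
q(s)>\frac12+\frac{sg'(s)}{g(s)}=\frac12-\frac{(2L-1)(3L-2)}{(1-L)^2}>\frac12-\frac49>0 .
\]
So $\Phi$ increases on $[0,s]$, and $D(s,p)>0$ for all $p$.

Next let $s=(3+e^{-4})/4<0.76$, which corresponds to $\rho=4$ and $A^2=1-e^{-4}$. The value $\sigma_2=(1+e^{-2})/2$ corresponds to $\rho=2$. We have $\frac34s<0.567<\sigma_2$, $F(\sigma_2)>1.38$, and $F(s)<0.66$. Hence $F(s\tau)>2F(s)$ for $\tau\le\frac34$. Using $\int_0^1(\tau^{-1/2}-1)(1-\tau)^{-3/2}d\tau=2$, we get
\[
D(s,p)\le D(s,0)=2-\int_0^1\Big(\frac{F(s\tau)}{F(s)}-1\Big)\frac{d\tau}{(1-\tau)^{3/2}}
<2-\int_0^{3/4}\frac{d\tau}{(1-\tau)^{3/2}}=0 .
\]

At fixed $c$, the quantity $p^2=c^2/(4(1-s))$ is nondecreasing in $s$. By \eqref{mono}, $D$ has negative derivative along this curve, so it has exactly one zero $s_*(c)$ there. This zero is smooth and even in $c$, decreases strictly in $|c|$, and lies between the two values above. We define $\om_*(c)$ from $s_*(c)$ by \eqref{amp}. Since $\om=s$ when $c=0$, we have also proved the assertions that follow (c) in Theorem \ref{th-main}.

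\step{5}{The sign of $Q_s$ determines the constrained Hessian.}

Let $\mN=i\mK=\operatorname{span}\{Q'(W),P'(W)\}$. Then $\mN\perp\mK$. Set
\[
Y=H^1\cap(\mK+\mN)^\perp,\qquad Z=H^1\cap\mK^\perp=Y\oplus\mN,
\]
and note that $iY=Y$. The isometry $f\mapsto\bar f(-\cdot)$ fixes $W_s$ and $W_p$ and equals $-1$ on $\mK$, so $W_s,W_p\in Z$. By \eqref{SW}, both vectors are $\mS$-orthogonal to $Y$. On $Z$ the form is nondegenerate and has index one, so it is positive definite on a hyperplane. Hence
\begin{equation}\label{lorentz}
Z\text{ has no two-dimensional subspace on which }\langle\mS\cdot,\cdot\rangle\le0 .
\end{equation}

If $Q_s>0$, then $\langle\mS W_s,W_s\rangle<0$ by \eqref{diag}. By \eqref{lorentz}, the form is positive definite on $Y$, and hence coercive there.

If $Q_s\le0$, we claim that there are $y\in Y$ and $\nu\le0$ such that
\begin{equation}\label{y}
\langle y,y\rangle=1,\qquad\langle\mS y,\eta\rangle=\nu\langle y,\eta\rangle\quad\text{for all }\eta\in Y,
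\end{equation}
with $\nu=0$ exactly when $Q_s=0$.

When $Q_s=0$, \eqref{der} gives $P_s=0$. So $W_s\in Y$, and we take $y=W_s/\|W_s\|_{L^2}$.

When $Q_s<0$, \eqref{der} shows that $\partial(Q,P)/\partial(s,p)$ is invertible. Then $Z=Y\oplus\operatorname{span}\{W_s,W_p\}$. This sum is $\mS$-orthogonal, and the form is positive on the second summand by \eqref{diag}. Its infimum $\nu$ over the $L^2$ unit sphere of $Y$ is therefore negative. By Step 2, minimizing sequences are bounded and the form is weakly lower semicontinuous. Since $\nu<0$, a weak limit has unit norm and is a minimizer $y$. This proves the claim.

In both cases, \eqref{lorentz} shows that the form is coercive on $Y_+=Y\cap y^\perp$.

\step{6}{If $Q_s>0$, the wave is orbitally stable.}

For $w$ near the orbit of $W$, the implicit function theorem gives $\alpha,\xi$ such that
\begin{equation}\label{mod}
\tilde w=e^{-i\alpha}w(\cdot+\xi)\in W+Z,
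\end{equation}
with $\|\tilde w-W\|$ comparable to $\dist(w,W)$. Consider the conserved and invariant functional
\[
V=\Lambda-\Lambda(W)+M\big[(Q-Q(W))^2+(P-P(W))^2\big].
\]
It has $V'(W)=0$. By Step 5, $V''(W)$ is coercive on $Y\oplus\mN$ when $M$ is large. So $V(w)$ is comparable to $\dist(w,W)^2$ near the orbit. This gives the nondegenerate minimality. Conservation of $V$ and continuity in time give the estimate in (a).

\step{7}{If $Q_s\le0$, the wave is orbitally unstable.}

Let $m=Q(W)$ and $\ell=P(W)$. For small $\eta\in Y$, there is a unique small $n(\eta)\in\mN$ such that $W+\eta+n(\eta)$ has mass $m$ and momentum $\ell$. The map $n$ is smooth and $n(\eta)=O(\|\eta\|^2)$. Define
\[
G(\eta)=H(W+\eta+n(\eta))-H(W)=\tfrac12\langle\mS\eta,\eta\rangle+O(\|\eta\|^3),
\]
and write $\eta=ay+z$ with $z\in Y_+$. We first show that $G$ takes negative values arbitrarily near $0$, and that
\begin{equation}\label{slope}
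|\partial_aG(\eta)|\ge C^{-1}|G(\eta)|\quad\text{if $\eta$ is small and }G(\eta)<0 .
\end{equation}

Suppose $\nu<0$. Then $G(ay)<0$ for small $a\neq0$, and $G(\eta)<0$ forces $\|z\|\le C|a|$. For such $\eta$ we have $|G|\le Ca^2$ and $\partial_aG=\nu a+O(a^2)$, which gives \eqref{slope}.

Suppose $\nu=0$. Taylor's formula gives, for some $\kappa\in\R$,
\begin{equation}\label{cubic}
G=\tfrac12\langle\mS z,z\rangle+\kappa a^3+O\big(a^4+a^2\|z\|+\|\eta\|\,\|z\|^2\big).
\end{equation}
To see that $\kappa\ne0$, consider the function of the wave parameters
\begin{equation}\label{E}
\mE(s,p)=d-\om m+c\ell,\qquad \mE_s=(Q-m)+\frac{p}{\sqrt{1-s}}(P-\ell),
\end{equation}
where the derivative comes from \eqref{d}. Let $W^\tau$ be the wave with parameters $(s+\tau,p)$. Let $\eta_\tau$ be the $Y$-component of $W^\tau-W\in Z$. Since $W_s\in Y$, we have $W+\eta_\tau+n(\eta_\tau)=W^\tau+O(\tau^2)$. As $W^\tau$ is a critical point of its own functional $\Lambda$, it follows that
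\[
G(\eta_\tau)=\mE(s+\tau,p)-\mE(s,p)+O(\tau^4)
=\frac16\Big(1+\frac{p^2}{1-s}\Big)Q_{ss}\,\tau^3+O(\tau^4).
\]
The second equality uses \eqref{der} and \eqref{E}. If $\kappa=0$, then \eqref{cubic} gives $G\ge-Ca^4$, which contradicts $Q_{ss}<0$.

So $\kappa\neq0$, and $G$ takes negative values near $0$. By \eqref{cubic}, $G<0$ forces $\|z\|\le C|a|^{3/2}$. Then $|G|\le C|a|^3$ and $\partial_aG=3\kappa a^2+O(|a|^{5/2})$. This proves \eqref{slope} in the second case.

Now choose an arbitrarily small $\eta_0\in Y\cap H^\infty$ with $G(\eta_0)<0$. Suppose that a solution with data $W+\eta_0+n(\eta_0)$ stays in a sufficiently small fixed neighborhood of the orbit for all $t\geq0$. The parameters in \eqref{mod} are $C^1$ in $t$. The conservation laws give $\tilde w=W+\eta+n(\eta)$ and $G(\eta(t))=G(\eta_0)$. By \eqref{ham},
\[
\partial_t\tilde w=-\tfrac i2\Gamma,\qquad\Gamma=H'(\tilde w)+\dot\alpha\,Q'(\tilde w)-\dot\xi\,P'(\tilde w).
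\]
Since $\partial_t\tilde w\perp\mK$, we have $\Gamma\perp\mN$. The vector $y+\partial_an$ is tangent to the level set of $(Q,P)$. Hence $\partial_aG=\langle\Gamma,y+\partial_an\rangle=\langle\Gamma,y\rangle$, and
\[
\frac{d}{dt}\langle\tilde w,iy\rangle=-\frac12\,\partial_aG(\eta(t)).
\]
The right side is continuous and, by \eqref{slope}, bounded away from zero. This is impossible because $|\langle\tilde w,iy\rangle|\le\sqrt m$. Part (b) follows.

\step{8}{If $Q_s<0$, the linearized operator $-\frac i2\mS$ has a positive eigenvalue.}

For $\mu\ge0$, the Lax--Milgram lemma gives a unique $z_\mu\in Y_+$, continuous in $\mu$, such that
\[
\langle(\mS-i\mu)z_\mu,\zeta\rangle=\mu\langle iy,\zeta\rangle\quad\text{for all }\zeta\in Y_+ .
\]
The choices $\zeta=z_\mu$ and $\zeta=iy$ give
\[
b(\mu):=\langle\mS z_\mu,z_\mu\rangle=\mu\langle iy,z_\mu\rangle,\qquad \langle\mS z_\mu,iy\rangle=\mu .
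\]
Thus $b(0)=0$, and $b(\mu)\ge\mu^2/\langle\mS iy,iy\rangle$ by the Cauchy--Schwarz inequality on $Y_+$. Choose $\mu>0$ with $b(\mu)=-\nu$.

By \eqref{y}, $(\mS-i\mu)(y+z_\mu)$ annihilates $Y_+$, and its pairing with $y$ is $\nu+b(\mu)=0$. It also annihilates $\mK$, so it equals $ik$ for some $k\in\mK$. The nonzero function $f=y+z_\mu+k/\mu$ then satisfies $\mS f=i\mu f$, and $f\in H^2$ by ellipticity. Hence $\mu/2$ is an eigenvalue. Together with Steps 4, 6, and 7, this proves Theorem \ref{th-main}.

\section{The energy barrier and stability of the peakon}\label{sec-4}

We first record the end values of the mass for $p=0$. In this case $\Phi\le F\le2$, so dominated convergence in \eqref{QPhi} gives
\begin{equation}\label{ends}
Q(0^+,0)=0,\qquad Q(1^-,0)=\int_0^1\frac{g\,d\sigma}{1-\sigma}=\int_0^\infty\frac{\rho\,d\rho}{e^\rho-1}=\frac{\pi^2}6 .
\end{equation}

\step{1}{Each wave minimizes its functional $\Lambda$ among all functions of the same amplitude.}

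Let $\psi\in\X$ have the amplitude $A$ of the wave $(s,p)$. Since $U\ge0$ on $[0,A]$, formulas \eqref{square} and \eqref{d} give
\begin{equation}\label{bog}
\Lambda(\psi)\ge2\int_\R|\partial_xr|\sqrt{U(r)}\,dx\ge4\int_0^A\sqrt{U}\,dr=d .
\end{equation}
Equality holds exactly when $r$ is monotone on each side of its maximum, $|\partial_xr|=\sqrt{U(r)}$, and $j=c\rho/2$. Up to symmetries, $\psi$ is then the wave cut at its crest, with a plateau $|\psi|=A$ of some length $L\ge0$ inserted and with the phase given by \eqref{polar}. Its mass is $Q(s,p)-L\log(1-A^2)$. If $Q(\psi)=Q(s,p)$, equality therefore holds only on the orbit of the wave.

\step{2}{A stable wave shares its mass $m$ and momentum $\ell$ with at most one other wave, as stated in Theorem \ref{th-global}.}

By \eqref{P}, $\ell$ has the sign of $p$. For $\ell=0$ the claim follows from \eqref{ends} and the unimodality of $Q(\cdot,0)$. By reflection, it remains to treat $\ell>0$.

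The mass decreases strictly to $0$ as $p$ runs from $0$ to $\infty$. Hence $\{Q=m,\ p>0\}$ is a smooth graph $p=p(s)$ over $\{s:Q(s,0)>m\}$, which is an interval by unimodality. Along this graph, \eqref{der} gives
\[
p'=\frac{Q_s}{pI},\qquad \frac{dP}{ds}=\frac{1-s+p^2}{p\sqrt{1-s}}\,Q_s .
\]
At a zero of $D$ we have $p'=0$, so $dD/ds<0$ by \eqref{mono}. Thus $D$ vanishes at most once on the graph.

The momentum tends to zero at both ends of the graph. At an endpoint in $(0,1)$, this holds because $p\to0$. At the endpoint $1$, it follows from the bound $P\le C\sqrt{1-s}$, which comes from \eqref{P} because $g/(1-\sigma)$ is bounded.

So $P$ increases from zero along the stable waves and then decreases to zero along the unstable ones. The value $\ell$ is taken exactly twice: at the given wave, $s=s_-$, and at an unstable wave, $s=s_+>s_-$.

\step{3}{The inequalities of Theorem \ref{th-global} hold.}

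Let $\psi$ have mass $m$ and momentum $\ell\geq0$, and let $s$ correspond to its amplitude. By \eqref{bog} and \eqref{E}, $H(\psi)\ge\mE(s,p)$ for every $p$. We choose $p=\hat p(s)$ so that $\mE_p=0$, that is,
\begin{equation}\label{phat}
p\,(Q-m)=\sqrt{1-s}\,(P-\ell).
\end{equation}
For $\ell=0$ we take $\hat p=0$. For $\ell>0$, identity \eqref{K} turns \eqref{phat} into $K+\sqrt{1-s}\,\ell/p=m$. For $p>0$, the left side has negative $p$-derivative and runs from $\infty$ to $0$. This defines a smooth function $\hat p>0$ on $(0,1)$.

Let $f(s)=Q(s,\hat p(s))-m$. From \eqref{E} and \eqref{phat},
\[
\frac{d}{ds}\mE(s,\hat p(s))=\Big(1+\frac{\hat p^2}{1-s}\Big)f(s).
\]
By \eqref{phat}, the zeros of $f$ correspond exactly to the waves with invariants $(m,\ell)$. They are therefore $s_-$ and $s_+$. Differentiating \eqref{phat} at either zero and using \eqref{der} gives $(1-s+\hat p^2)I\hat p'=0$. So $f'=Q_s$ there, which is positive at $s_-$ and negative at $s_+$.

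Hence $\mE(s,\hat p(s))$ decreases strictly on $(0,s_-)$ and increases strictly on $(s_-,s_+)$. Its values at $s_-$ and $s_+$ are $H(\phi)$ and $H(\phi^+)$. With the equality case of Step 1, this proves Theorem \ref{th-global}.

\step{4}{The peakon with excess mass is stable.}

From now on $p=0$, so $\om=s$ and $U=r^2-(1-s)\rho$. By \eqref{d} and monotone convergence, $d\to4\int_0^1r\,dr=2$ as $s\to1$. Let $Q(\psi)\ge m$, and let $s$ correspond to the amplitude of $\psi$. Since $\|\psi\|_{H^1}^2=H+Q=\Lambda+(1-s)Q$, inequality \eqref{bog} gives
\begin{equation}\label{Em}
\|\psi\|_{H^1}^2\ge E_m(s):=d+(1-s)m=2+\int_s^1\big(m-Q(\tau,0)\big)d\tau .
\end{equation}
Also, $(1-\partial_x^2)e^{-|x|}=2\delta_0$ yields, as in \cite{CS},
\begin{equation}\label{CS}
\dist(\psi,e^{-|x|})^2=\|\psi\|_{H^1}^2+2-4\|\psi\|_{L^\infty}.
\end{equation}

Let $m>\pi^2/6$. By \eqref{ends}, we can fix $s$ so close to $1$ that $E_m(s)>2$ and the corresponding amplitude satisfies $4(1-A)<\varepsilon^2/2$. For small $\delta$, the data satisfy
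\[
\|\psi(0)\|_{L^\infty}>A,\qquad\|\psi(0)\|_{H^1}^2<\min\{E_m(s),\,2+\varepsilon^2/2\}.
\]
The mass and the $H^1$ norm are conserved, so by \eqref{Em} the amplitude never equals $A$. By continuity it stays above $A$. Then \eqref{CS} gives $\dist(\psi(t),e^{-|x|})<\varepsilon$.

For $s$ near $1$ we have $Q(s,0)<m$, so one of the plateau profiles of Step 1 has mass exactly $m$. It gives equality in \eqref{Em}. By \eqref{CS}, these profiles approach the orbit of the peakon as $s\to1$. Smoothing such profiles of slightly larger mass gives the data claimed in Theorem \ref{th-peakon}(a).

\step{5}{There is a critical mass for global minimality.}

Let $B(s)=\|\vp_s\|_{H^1}^2=d+(1-s)Q(s,0)$. Then $B'=(1-s)Q_s$, $B(0^+)=0$, and $B(1^-)=2$. So there is a unique $s_0<s_*(0)$ with $B(s_0)=2$, and $B>2$ on $(s_0,1)$. Put $m_0=Q(s_0,0)<Q_*$. Since $B'<Q_s$ on $(0,s_0)$, we have $m_0>2$.

The function $E_m$ extends continuously to $[0,1]$, with $E_m(0)=m$ and $E_m(1)=2$. Its derivative is $Q(s,0)-m$, and $E_m=B$ at its critical points.

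If $m\le m_0$, then $E_m$ decreases up to the parameter $s_-\le s_0$ of the stable wave, where $E_m(s_-)\le2$. It then increases, and possibly decreases again to $2$. So $s_-$ is its only minimum point in $(0,1)$. By \eqref{Em} and Step 1, the stable wave is the unique minimizer up to symmetries.

If $m>m_0$, every critical point lies in $(s_0,1)$. Hence $E_m$ attains its minimum on $[0,1]$ only at $s=1$. By \eqref{Em} and the plateau profiles, the infimum of $\|\psi\|^2_{H^1}=H+m$ is $2$ and is not attained. Along any minimizing sequence the amplitude tends to $1$, and \eqref{CS} gives convergence to the orbit of the peakon. This proves Theorem \ref{th-peakon}.

\section{Instability in higher dimensions}\label{sec-5}

\step{1}{The energy is strictly concave along a curve of constant mass.}

We combine Derrick's dilation \cite{Der} with a change of amplitude. Let $0\ne\vp\in\X_N$, and for $\tau$ near $1$ set $\psi_\tau=\sqrt\tau\,\vp(\cdot/\lambda)$. Then
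\[
Q(\psi_\tau)=\tau\lambda^Nb(\tau),\qquad b(\tau)=\int_{\R^N}\int_0^{|\vp(x)|^2}\frac{dy\,dx}{1-\tau y}.
\]
Choose $\lambda=\lambda(\tau)$ so that $\tau\lambda^N=f(\tau):=b(1)/b(\tau)$. This keeps the mass fixed. We have
\[
b'=\iint\frac{y\,dy\,dx}{(1-\tau y)^2},\qquad b''=2\iint\frac{y^2\,dy\,dx}{(1-\tau y)^3}.
\]
The Cauchy--Schwarz inequality gives $2(b')^2<bb''$, so $f''<0$. Now
\[
H(\psi_\tau)+Q(\vp)=\tau^{2/N}f(\tau)^{1-2/N}\,\|\nabla\vp\|_{L^2}^2+f(\tau)\,\|\vp\|_{L^2}^2 .
\]
For $N\ge2$, the first coefficient is a weighted geometric mean of positive concave functions, and hence is concave. Therefore $\partial_\tau^2H(\psi_\tau)<0$. The curve is continuous in $\X_N$, so $\vp$ is not a local minimizer.

\step{2}{Positive standing waves are spectrally unstable.}

Let $\vp>0$ be a standing wave with $\om>0$, and put $a=1-\vp^2$. As in \cite{KPR}, the linearization can be written as $u_t=\mM_-v$, $v_t=-\mM_+u$ for the perturbation $a^{1/2}(u+iv)$. Here
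\[
\mM_-=a^{1/2}\Big(-\Delta+1-\frac{1-\om}{a}\Big)a^{1/2},\qquad
\mM_+=\mM_--V,\qquad V=\frac{2(1-\om)\vp^2}{a}.
\]
The operator $\mM_-$ has essential spectrum $[\om,\infty)$ and annihilates $\chi=a^{-1/2}\vp>0$. So it is positive and boundedly invertible on $\chi^\perp$.

Since $\om>0$, the function $\vp$ and its derivatives decay exponentially, and the curve of Step 1 is smooth. Let $u_0=a^{-1/2}\partial_\tau\psi_\tau|_{\tau=1}$. The mass is constant along the curve, and $\vp$ is a critical point of $H+\om Q$. Hence
\[
u_0\perp\chi,\qquad 2\langle\mM_+u_0,u_0\rangle=\partial_\tau^2H(\psi_\tau)|_{\tau=1}<0 .
\]

Let $\Pi$ be the orthogonal projection onto $\chi^\perp$, and consider on this space
\[
T_\mu=\mM_-+\mu^2\mM_-^{-1}-\Pi V\Pi .
\]
The last term is relatively compact, so the essential spectrum of $T_\mu$ lies in $[\om,\infty)$. The bottom of the spectrum is continuous in $\mu$, negative at $\mu=0$, and at least $2\mu-\|V\|_{L^\infty}$. Thus $T_\mu u=0$ for some $\mu>0$ and $u\ne0$.

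Put $v=-\mM_+u/\mu$. Then $v$ differs from $\mu\mM_-^{-1}u$ by a multiple of $\chi$, so $\mM_-v=\mu u$. Hence $\mu$ is an eigenvalue, which proves Theorem \ref{th-dim}.

\begin{remark}
Positive standing waves exist for $N=2,3$ and small $\om>0$. With $\vp=\sqrt\om R(\sqrt\om x)$, the profile equation is $\Delta R-R+(1-\om)R^3/(1-\om R^2)=0$. At $\om=0$, the ground state $R_0$ is nondegenerate among radial functions \cite{Kwong}, so it continues by the implicit function theorem. The continuation is a null vector of a small perturbation of $-\Delta+1-R_0^2$. It is therefore the lowest eigenfunction of that operator, and is positive.
\end{remark}

\section{Conclusion}\label{sec-6}

The slope criterion of \cite{KPR} for standing waves has been replaced by a full classification. A single curve in the $(\om,c)$ plane separates the stable smooth waves from the unstable ones, and the curve itself is unstable. The unstable waves set the height of an energy barrier in amplitude. For standing waves, the stable state beyond this barrier is a peakon with excess mass at its crest. In higher dimensions, local energy minimizers at fixed mass disappear altogether.

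Our stability bounds are uniform over the lifespan of a solution, but we have not addressed the length of that lifespan. For the same reason, Theorem \ref{th-main}(b) does not distinguish between a solution that leaves the neighborhood of the orbit and one that ceases to exist inside it. We have also left aside asymptotic stability, perturbations of the peakon whose mass tends to $\pi^2/6$, and traveling waves in dimensions $N\ge2$.

\begin{thebibliography}{99}

\bibitem{Bog} E.B. Bogomolny, \emph{The stability of classical solutions}, Sov. J. Nucl. Phys. 24 (1976), 449--454.

\bibitem{CP} A. Comech and D. Pelinovsky, \emph{Purely nonlinear instability of standing waves with minimal energy}, Comm. Pure Appl. Math. 56 (2003), 1565--1607.

\bibitem{CS} A. Constantin and W.A. Strauss, \emph{Stability of peakons}, Comm. Pure Appl. Math. 53 (2000), 603--610.

\bibitem{Der} G.H. Derrick, \emph{Comments on nonlinear wave equations as models for elementary particles}, J. Math. Phys. 5 (1964), 1252--1254.

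\bibitem{Fuk} N. Fukaya, \emph{Instability of solitary waves for a generalized derivative nonlinear Schr\"odinger equation in a borderline case}, arXiv:1604.07945.

\bibitem{GMFB} J. G\'omez-Garde\~nes, B.A. Malomed, L.M. Flor\'ia, and A.R. Bishop, \emph{Solitons in the Salerno model with competing nonlinearities}, Phys. Rev. E 73 (2006), 036608.

\bibitem{GSS} M. Grillakis, J. Shatah, and W. Strauss, \emph{Stability theory of solitary waves in the presence of symmetry, I and II}, J. Funct. Anal. 74 (1987), 160--197; 94 (1990), 308--348.

\bibitem{Ibr} I.A. Ibragimov, \emph{On the composition of unimodal distributions}, Theory Probab. Appl. 1 (1956), 255--260.

\bibitem{KPV} C.E. Kenig, G. Ponce, and L. Vega, \emph{The Cauchy problem for quasi-linear Schr\"odinger equations}, Invent. Math. 158 (2004), 343--388.

\bibitem{KPR} P.G. Kevrekidis, D.E. Pelinovsky, and R.M. Ross, \emph{Stability of smooth solitary waves under intensity-dependent dispersion}, IMA J. Appl. Math. 89 (2024), 989--1005; arXiv:2408.11192.

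\bibitem{Kwong} M.K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem{LeQ} E. Le Quiniou, \emph{Orbital stability of black solitons for quasilinear Schr\"odinger equations with nonzero conditions at infinity}, arXiv:2605.13629.

\bibitem{Lin} C.-Y. Lin, J.-H. Chang, G. Kurizki, and R.-K. Lee, \emph{Solitons supported by intensity-dependent dispersion}, Opt. Lett. 45 (2020), 1471--1474.

\bibitem{Maeda} M. Maeda, \emph{Stability of bound states of Hamiltonian PDEs in the degenerate cases}, J. Funct. Anal. 263 (2012), 511--528.

\bibitem{MMT} J.L. Marzuola, J. Metcalfe, and D. Tataru, \emph{Quasilinear Schr\"odinger equations III: large data and short time}, Arch. Ration. Mech. Anal. 242 (2021), 1119--1175.

\bibitem{NPW} F. Natali, D.E. Pelinovsky, and S. Wang, \emph{Stability of periodic waves in the model with intensity-dependent dispersion}, arXiv:2603.28514.

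\bibitem{Ohta} M. Ohta, \emph{Instability of bound states for abstract nonlinear Schr\"odinger equations}, J. Funct. Anal. 261 (2011), 90--110.

\bibitem{PP} D.E. Pelinovsky and M. Plum, \emph{Stability of black solitons in optical systems with intensity-dependent dispersion}, arXiv:2205.10177.

\bibitem{PRK} D.E. Pelinovsky, R.M. Ross, and P.G. Kevrekidis, \emph{Solitary waves with intensity-dependent dispersion: variational characterization}, J. Phys. A 54 (2021), 445701.

\bibitem{RKP} R.M. Ross, P.G. Kevrekidis, and D.E. Pelinovsky, \emph{Localization in optical systems with an intensity-dependent dispersion}, arXiv:2103.11858.

\end{thebibliography}

\end{document}
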